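\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ir}{\int_{\R^3}}
\newcommand{\weakto}{\rightharpoonup}
\numberwithin{equation}{section}

\title[Kohn--Sham ground states with prescribed occupation numbers]{Ground states of the Kohn--Sham system in $\R^3$ with prescribed occupation numbers: the sharp charge condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

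\begin{document}

\begin{abstract}
We study ground states of the Kohn--Sham system
\[
\begin{cases}
-\Delta u_j-Vu_j+\big(\rho*|x|^{-1}\big)u_j+G'(\rho)u_j+\la_ju_j=0\quad\text{in }\R^3,\\
\ir\overline{u_i}u_j\,dx=\ga_j\delta_{ij},\qquad \rho=\sum_j|u_j|^2,
\end{cases}
\]
where $V$ is the potential of nuclei of total charge $Z$, $G$ is a local exchange-correlation term, and $(\ga_j)$ is an arbitrary finite or infinite sequence of positive occupation numbers with finite sum $N$. If $N\le Z$, we prove that ground states exist and that minimizing sequences are precompact. If infinitely many orbitals are occupied, the condition $N\le Z$ is also necessary. We replace the constraint on the Gram matrix by an inequality and show that it is saturated. This step uses neither the Euler--Lagrange equations nor any decay of the orbitals. Under a further assumption on $G$, satisfied by the Dirac exchange term, all the multipliers $\la_j$ of a positive ion are positive.
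\end{abstract}

\maketitle

\section*{Introduction}
\setcounter{section}{1}

Let $\Lambda=\{1,\dots,K\}$, or $\Lambda=\{1,2,\dots\}$, in which case we write $K=\infty$. Given $\ga_j>0$, $j\in\Lambda$, with $N:=\sum_j\ga_j<\infty$, this paper deals with the system
\begin{equation}\label{eq}
\begin{cases}
-\Delta u_j-Vu_j+\big(\rho_u*|x|^{-1}\big)u_j+g(\rho_u)u_j+\la_ju_j=0\quad\text{in }\R^3,\\
\ir\overline{u_i}u_j\,dx=\ga_j\delta_{ij}
\end{cases}
\quad i,j\in\Lambda,
\end{equation}
in the unknowns $u_j\in H^1(\R^3;\C)$ and $\la_j\in\R$. Here $\rho_u:=\sum_j|u_j|^2$, $g=G'$, and
\[
V(x):=\sum_{m=1}^M\frac{Z_m}{|x-\bar x_m|},\qquad Z_m>0,\qquad Z:=\sum_{m=1}^MZ_m.
\]
These are the equations of Kohn and Sham \cite{KS}, in the local density approximation, for a molecule with nuclei at $\bar x_1,\dots,\bar x_M$. The functions $u_j/\sqrt{\ga_j}$ are the orbitals, $\ga_j$ are their occupation numbers, and $-\la_j$ are their energies. The reason for prescribing every $\ga_j$, and not only the sum $N$, is that the time-dependent equations
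\begin{equation}\label{eq:time}
\mathrm{i}\,\partial_tv_j=-\Delta v_j-Vv_j+\big(\rho_v*|x|^{-1}\big)v_j+g(\rho_v)v_j,\qquad j\in\Lambda,
\end{equation}
formally preserve all the scalar products of the components of $v$, as well as the energy.

We work in $\cH:=H^1\big(\R^3;\ell^2(\Lambda)\big)$, with norm $\|\cdot\|$. The symbol $|\cdot|_p$ stands for the $L^p$-norm and $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2(\R^3;\C)$, antilinear in the first variable. The energy is
\[
J(u):=J_\infty(u)-\ir V\rho_u\,dx,\qquad
J_\infty(u):=\ir|\nabla u|^2+G(\rho_u)\,dx+\frac12\,\cI(\rho_u,\rho_u),
\]
where $\cI(f,h):=\iint f(x)h(y)|x-y|^{-1}\,dx\,dy$. Let $\Gamma(u):=(\langle u_i,u_j\rangle)_{i,j}$ be the Gram matrix of $u$, identify $\ga$ with the diagonal matrix $(\ga_j\delta_{ij})_{i,j}$, and set
\[
\cS:=\{u\in\cH:\Gamma(u)=\ga\},\qquad \cD:=\{u\in\cH:\Gamma(u)\le\ga\}.
\]
The inequality means that $\big|\sum_jz_ju_j\big|_2^2\le\sum_j\ga_j|z_j|^2$ for every finitely supported $z\in\C^\Lambda$. A \emph{ground state} is a minimizer of $J$ on $\cS$.

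In the whole space, existence results for neutral molecules and positive ions are available in two situations. The first is that of integer occupations, $\ga=(1,\dots,1)$. It was treated by Le Bris \cite{LeBris}, after the works of Lieb and Simon \cite{LS} and Lions \cite{Lions87} on the Hartree--Fock model. In the second, the occupation numbers are not prescribed, but are optimized under the conditions $0\le\ga_j\le1$ and $\sum_j\ga_j=N$. This is the extended model, for which we refer to Solovej \cite{Solovej} if $G=0$, to Anantharaman and Canc\`es \cite{AC} for general $G$, and to Gontier \cite{Gontier} for the spin-polarized version.

The minimization problem with arbitrary prescribed occupation numbers has recently been set up by Manganello \cite{Man}, who attributes this form of the equations to Sigal. He proves that ground states exist if the kinetic operator has compact resolvent, as happens in a bounded domain or in a confining potential. The case of $\R^3$, where charge may escape to infinity, is left open in \cite{Man} and announced there as the subject of future work. Our purpose is to solve this problem.

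There are two obstacles. First, a minimizing sequence may split into distant pieces whose Gram matrices add up to $\ga$ without being diagonal, so the loss of compactness is not described by a single mass parameter. Second, the usual way to exclude such a splitting, see \cite{AC}, is to show that the pieces decay exponentially, so that truncating them at distance $R$ costs less than the Coulomb attraction, which is of order $1/R$. If $K=\infty$, the orbital energies are not bounded away from $0$ and no such decay is available.

We deal with both by working in $\cD$. An inequality constraint on the Gram matrix was already used in \cite{LS}. In the theory of normalized solutions, Bieganowski and Mederski \cite{BM} and, for systems, Mederski and Schino \cite{MS} minimize under upper bounds for the masses; as in \cite{MS}, the inequality will give us the sign of the multipliers. What matters most here is that $\cD$ is stable under multiplication by cut-off functions, so no orthonormalization is ever needed. We describe the limit of a minimizing sequence by a family of pieces lying infinitely far from one another, in the spirit of \cite{Lions84} and of the generalized minimizers of \cite{KMN,ABCT}. When we truncate a piece, we \emph{keep its tail as a new member of the family}. With a suitable choice of the radius this costs only $o(1/R)$, for \emph{every} function of finite energy (Lemma \ref{lem:cut}). The long-range attraction then pulls the escaping charge back, cf. \cite{ABCT}.

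We consider the following assumptions.
\begin{itemize}
\item[(A1)] $G\in\cC^1([0,\infty))$, $G(0)=0$, and $|g(s)|\le C(s^a+s^b)$ for some $0<a\le b<2$.
\item[(A2)] $\displaystyle\liminf_{s\to\infty}G(s)/s^{5/3}\ge0$.
\item[(A3)] $\displaystyle\limsup_{s\to0^+}G(s)/s^{4/3}<\infty$.
\end{itemize}
Our first result is the following.

\begin{Th}\label{th:1}
Assume that (A1)--(A3) hold and $N\le Z$.\\
(a) There exists a ground state. Moreover $\inf_\cS J=\inf_\cD J$, and every minimizer of $J$ on $\cD$ belongs to $\cS$.\\
(b) If $(v^n)\subset\cH$ satisfies $\Gamma(v^n)\to\ga$ entrywise, $|v^n|_2^2\to N$, and $\limsup_nJ(v^n)\le\inf_\cS J$, then a subsequence converges in $\cH$ to a ground state.\\
(c) Up to a unitary transformation within each group of components with equal occupation numbers, every ground state solves \eqref{eq} with $\la_j\ge0$ for all $j\in\Lambda$.
\end{Th}

No condition is imposed on the number of orbitals, on the size of $\ga_j$, or on the rate at which $\ga_j\to0$. If $K=\infty$, the restriction on the charge is optimal for every molecule, every sequence $\ga$, and every admissible $G$.

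\begin{Th}\label{th:2}
Assume that (A1)--(A3) hold and $K=\infty$. Then a ground state exists if and only if $N\le Z$.
\end{Th}

The assumption $K=\infty$ cannot be removed. Indeed, $K=1$ and $G(s)=s^{5/3}$ give the Thomas--Fermi--von Weizs\"acker model, which has minimizers for some $N>Z$ by \cite{BBL}. Thus a negative ion that has a ground state loses it as soon as infinitely many orbitals are added, however small their total charge is. We do not determine which negative ions with $K<\infty$ have ground states.

For positive ions the multipliers do not vanish, provided that
\begin{itemize}
\item[(A4)] $G\le0$ near $0$, $g\in\cC^1((0,\infty))$, and $s|g'(s)|\le C(s^{1/3}+s^b)$ for some $b\in[\frac13,2)$.
\end{itemize}

\begin{Th}\label{th:3}
Assume that (A1)--(A4) hold and $N<Z$. Then in Theorem \ref{th:1} (c) we have $\la_j>0$ for all $j\in\Lambda$.
\end{Th}

Conditions (A1)--(A4) hold for the reduced Hartree--Fock model $G=0$ and, more generally, for the sum of the Dirac exchange term and the Wigner correlation term,
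\[
G(s)=-\alpha_1s^{4/3}-\frac{\alpha_2s^{4/3}}{1+\alpha_3s^{1/3}},\qquad\alpha_1,\alpha_2,\alpha_3\ge0.
\]
Conditions (A1)--(A3) cover the local functionals of \cite{AC} and, unlike the assumptions there, impose no sign on $G$. Condition (A2) keeps the energy bounded from below, while $4/3$ in (A3) is the exponent from which neutral molecules are known to exist in the scalar theory of \cite{BBL}.

Finally, the argument of Cazenave and Lions \cite{CL} turns Theorem \ref{th:1} (b) into a stability statement for the set $\cG$ of ground states. We do not study the Cauchy problem, so the conservation laws appear as hypotheses. The initial datum need not belong to $\cS$.

\begin{Cor}\label{cor}
Assume that (A1)--(A3) hold and $N\le Z$. For every $\eps>0$ there is $\delta>0$ with the following property. If $v\colon[0,T)\to\cH$ is a solution to \eqref{eq:time} such that $\Gamma(v(t))=\Gamma(v(0))$ and $J(v(t))\le J(v(0))$ for all $t$, and if $\operatorname{dist}_\cH(v(0),\cG)<\delta$, then $\operatorname{dist}_\cH(v(t),\cG)<\eps$ for all $t\in[0,T)$.
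\end{Cor}

\section{The proof}

From now on (A1)--(A3) are in force, and no relation between $N$ and $Z$ is assumed unless it is stated. We write $B(y,R)$ for open balls and $B_R:=B(0,R)$. Since $\big|\nabla|u|\big|\le|\nabla u|$, the Sobolev, Gagliardo--Nirenberg and Hardy inequalities hold in $\cH$ with their scalar constants.

\begin{Lem}\label{lem:basic}
$J$ and $J_\infty$ are of class $\cC^1$ on $\cH$, and $|J_\infty(u)|\le C(\|u\|^2+\|u\|^6)$. On bounded subsets of $\cH$, the map $u\mapsto J(u)-|\nabla u|_2^2$ is uniformly continuous with respect to the $L^2$-norm. Moreover, $J(u)\ge\frac12|\nabla u|_2^2-C$ whenever $|u|_2^2\le N+1$.
\end{Lem}

\begin{proof}
The first assertions follow in the usual way from (A1) and from
\[
\ir V\rho_u\,dx\le2Z|u|_2|\nabla u|_2,\qquad|\cI(f,h)|\le C|f|_{6/5}|h|_{6/5}.
\]
If $u,v$ are bounded in $\cH$ and $|u-v|_2\to0$, then $|\rho_u-\rho_v|_p\to0$ for $1\le p<3$ by interpolation. As $V\in L^2+L^\infty$ and $1+b<3$, this gives the uniform continuity. By (A1) and (A2), for every $\eps>0$ we have $G(s)\ge-\eps s^{5/3}-C_\eps s$, and the last assertion follows from $\ir\rho_u^{5/3}\,dx\le C|u|_2^{4/3}|\nabla u|_2^2$.
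\end{proof}

In particular,
\[
c:=\inf_\cD J>-\infty.
\]
A positive semidefinite matrix with zero diagonal vanishes, hence
\begin{equation}\label{eq:trace}
\cS=\{u\in\cD:|u|_2^2=N\}.
\end{equation}

We record two identities. If $v,w\in\cH$ have disjoint supports, then $\Gamma(v+w)=\Gamma(v)+\Gamma(w)$ and
\begin{equation}\label{eq:glue}
J(v+w)=J(v)+J_\infty(w)+\cI(\rho_v,\rho_w)-\ir V\rho_w\,dx.
\end{equation}
If $\theta\colon\R^3\to[0,\pi/2]$ is Lipschitz, $\chi:=\cos\theta$, $\eta:=\sin\theta$, and $\rho:=\rho_u$, then $\Gamma(\chi u)+\Gamma(\eta u)=\Gamma(u)$ and $|\nabla(\chi u)|^2+|\nabla(\eta u)|^2=|\nabla u|^2+|\nabla\theta|^2\rho$, so that
\begin{equation}\label{eq:IMS}
\begin{split}
J(\chi u)+J_\infty(\eta u)-J(u)={}&\ir|\nabla\theta|^2\rho+G(\chi^2\rho)+G(\eta^2\rho)-G(\rho)\,dx\\
&+\ir V\eta^2\rho\,dx-\cI(\chi^2\rho,\eta^2\rho).
\end{split}
\end{equation}
The same formula holds with $J_\infty$ in place of $J$ and $0$ in place of $V$. Note also that $\Gamma(\zeta u)\le\Gamma(u)$ if $0\le\zeta\le1$. Thus the compactly supported elements of $\cD$ are dense in $\cD$.

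\begin{Lem}\label{lem:SD}
$\inf_\cS J=c$.
\end{Lem}

\begin{proof}
Let $u\in\cD$ have compact support. The matrix $P:=\ga-\Gamma(u)$ defines a nonnegative trace class operator on $\ell^2(\Lambda)$. Take $e_k\in\cC_0^\infty(\R^3\setminus\overline{B_1})$, $k\in\Lambda$, with disjoint supports, $|e_k|_2=1$ and $|\nabla e_k|_2\le1$, and put $w_j:=\sum_k(P^{1/2})_{kj}e_k$. Then $\Gamma(w)=P$ and $|\nabla w|_2^2\le\operatorname{tr}P\le N$. For small $s>0$ the supports of $u$ and $w^s:=s^{3/2}w(s\,\cdot)$ are disjoint, hence $u+w^s\in\cS$. As $s\to0$ we have $|\nabla w^s|_2\to0$, and therefore $|w^s|_p\to0$ for $2<p\le6$. By \eqref{eq:glue}, $J(u+w^s)\to J(u)$. Thus $\inf_\cS J\le c$, and the opposite inequality is obvious.
\end{proof}

We call a sequence $(u^k)_{k\ge0}\subset\cH$ an \emph{admissible family} if
\[
\sum_{k\ge0}\Gamma(u^k)\le\ga\qquad\text{and}\qquad\sum_{k\ge0}|\nabla u^k|_2^2<\infty.
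\]
Its \emph{energy} is $J(u^0)+\sum_{k\ge1}J_\infty(u^k)$, and the series converges absolutely by Lemma \ref{lem:basic}. Finite families are completed with zeros.

\begin{Lem}\label{lem:family}
Every admissible family has energy at least $c$.
\end{Lem}

\begin{proof}
Fix $m\ge1$, $R>0$, a unit vector $e\in\R^3$, and $\zeta\in\cC_0^\infty(\R^3;[0,1])$ equal to $1$ near $0$. Let $v^k:=\zeta(\cdot/R)u^k$. For large $t$ the terms of $\sum_{k=0}^mv^k(\cdot-kte)$ have disjoint supports, so the sum belongs to $\cD$. Letting $t\to\infty$ we get $c\le J(v^0)+\sum_{k=1}^mJ_\infty(v^k)$. Now let $R\to\infty$ and then $m\to\infty$.
\end{proof}

The next lemma is a form of the concentration-compactness principle \cite{Lions84}. Because our functions may take values in an infinite-dimensional space, we prove it in Appendix \ref{appB}.

\begin{Lem}\label{lem:split}
Let $(u_n)\subset\cD$ be such that $J(u_n)\to c$. Then there is an admissible family $(u^k)$ with energy $c$ such that, along a subsequence, $u_n\weakto u^0$ in $\cH$.
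\end{Lem}

The following estimate replaces the decay of the pieces.

\begin{Lem}\label{lem:cut}
Let $u\in\cH$. For every integer $R\ge1$ there are $u_R',u_R''\in\cH$ such that $\Gamma(u_R')+\Gamma(u_R'')=\Gamma(u)$, $u_R'=u$ in $B_R$, $u_R'=0$ outside $B_{2R}$, and, as $R\to\infty$,
\[
J(u_R')+J_\infty(u_R'')\le J(u)+o(1/R),\qquad J_\infty(u_R')+J_\infty(u_R'')\le J_\infty(u)+o(1/R).
\]
\end{Lem}

\begin{proof}
Let $\rho:=\rho_u$. The function $f:=\rho+\rho^{1+b}$ is integrable, so there is $r\in\{R,\dots,2R-1\}$ with
\[
\int_{r<|x|<r+1}f\,dx\le\frac1R\int_{|x|>R}f\,dx=o(1/R).
\]
Take $\theta:=\frac\pi2\min\{1,(|x|-r)_+\}$, $u_R':=\chi u$ and $u_R'':=\eta u$. The first integrand in \eqref{eq:IMS} vanishes outside $\{r<|x|<r+1\}$ and is bounded by $Cf$. For large $R$ we have $V\le2Z/R$ outside $B_R$, whence
\[
\ir V\eta^2\rho\,dx\le\frac{2Z}R\int_{|x|>R}\rho\,dx=o(1/R).
\]
The last term in \eqref{eq:IMS} is nonpositive.
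\end{proof}

We can now show that no charge escapes from a positive ion.

\begin{Lem}\label{lem:main}
If $(u^k)$ is an admissible family with energy $c$, then $|u^0|_2^2\ge\min\{N,Z\}$.
\end{Lem}

\begin{proof}
Suppose that $N_0:=|u^0|_2^2<\min\{N,Z\}$. Let $R$ be a large integer, so that all the nuclei lie in $B_R$, and let $v':=(u^0)_R'$ and $v'':=(u^0)_R''$ be given by Lemma \ref{lem:cut}.

Let $w\in\cH$ vanish outside $B_{2R}$. If $|y|=5R$, then $v'$ and $w(\cdot-y)$ have disjoint supports. By Newton's theorem, the mean of $|x+y-x'|^{-1}$ over the sphere $\{|y|=5R\}$ equals $1/(5R)$ for all $x,x'\in B_{2R}$. Therefore the mean of
\[
\cI\big(\rho_{v'},\rho_w(\cdot-y)\big)-\ir V\rho_w(\cdot-y)\,dx
\]
equals $(|v'|_2^2-Z)|w|_2^2/(5R)$. By \eqref{eq:glue}, there is $y$ with $|y|=5R$ such that $\tilde u:=v'+w(\cdot-y)$ satisfies
\begin{equation}\label{eq:gain}
\Gamma(\tilde u)=\Gamma(v')+\Gamma(w),\qquad J(\tilde u)\le J(v')+J_\infty(w)-\frac{(Z-N_0)|w|_2^2}{5R}.
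\end{equation}

\emph{Case 1: $u^k\ne0$ for some $k\ge1$.} We may assume that $k=1$. Take $w:=(u^1)_R'$. The family $\big(\tilde u,v'',(u^1)_R'',u^2,u^3,\dots\big)$ is admissible, because the sum of the Gram matrices has not changed. By \eqref{eq:gain} and Lemma \ref{lem:cut}, its energy is at most
\[
c+o(1/R)-\frac{(Z-N_0)\big(|u^1|_2^2+o(1)\big)}{5R}.
\]
For large $R$ this contradicts Lemma \ref{lem:family}.

\emph{Case 2: $u^k=0$ for all $k\ge1$.} Then $J(u^0)=c$. The matrix $P:=\ga-\Gamma(u^0)\ge0$ has trace $N-N_0>0$. Fix $i$ with $P_{ii}>0$ and put $\xi_j:=P_{ij}/\sqrt{P_{ii}}$. By the Cauchy--Schwarz inequality for $P$,
\[
\Big|\sum_j\xi_jz_j\Big|^2\le\sum_{j,k}\overline{z_j}P_{jk}z_k\quad\text{for all finitely supported }z.
\]
In particular $|\xi_j|^2\le P_{jj}$, so $\xi\in\ell^2(\Lambda)\setminus\{0\}$. Fix $\psi\in\cC_0^\infty(B_1)$ with $|\psi|_2=1$ and, for $t\in(0,1]$, let
\[
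w:=tR^{-3/2}\psi(\cdot/R)\,\xi.
\]
Then $\Gamma(w)\le P$, so the family $(\tilde u,v'')$ is admissible. By (A3), $G(s)\le Cs^{4/3}$ for $s\le1$. Hence for large $R$
\[
J_\infty(w)\le C\Big(\frac{t^2}{R^2}+\frac{t^{8/3}+t^4}R\Big),
\]
with $C$ independent of $t$ and $R$. By \eqref{eq:gain} and Lemma \ref{lem:cut}, the energy of $(\tilde u,v'')$ is at most
\[
c+o(1/R)+\frac{t^2}R\Big(C(t^{2/3}+t^2)-\frac{(Z-N_0)|\xi|^2}5\Big).
\]
Choosing first $t$ small and then $R$ large, we contradict Lemma \ref{lem:family} again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
\textit{(a)} Let $(u_n)\subset\cD$ with $J(u_n)\to c$, and let $(u^k)$ be given by Lemma \ref{lem:split}. We have $\sum_k|u^k|_2^2\le N$ by admissibility and $|u^0|_2^2\ge N$ by Lemma \ref{lem:main}. Hence $u^k=0$ for $k\ge1$, $J(u^0)=c$, and $u^0\in\cS$ by \eqref{eq:trace}. So $u^0$ is a ground state. Applying this to a constant sequence, we see that every minimizer on $\cD$ lies in $\cS$. Note also that $u_n\to u^0$ in $L^2$ along the subsequence, because $|u_n|_2^2\le N=|u^0|_2^2$.

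\textit{(b)} By Lemma \ref{lem:basic}, $(v^n)$ is bounded in $\cH$. For $m\ge1$ let $T_mv$ be obtained from $(1-1/m)v$ by setting to zero the components with $j>m$. Since finite diagonal blocks of $\ga$ are positive definite, for each fixed $m$ we have $T_mv^n\in\cD$ for large $n$. Moreover,
\[
\limsup_n|T_mv^n-v^n|_2^2\le\frac N{m^2}+\sum_{j>m}\ga_j.
\]
Thus there are $m_n\to\infty$ such that $u_n:=T_{m_n}v^n\in\cD$ and $|u_n-v^n|_2\to0$. As $|\nabla u_n|_2\le|\nabla v^n|_2$, Lemma \ref{lem:basic} gives $c\le J(u_n)\le J(v^n)+o(1)\le c+o(1)$. By the proof of (a), along a subsequence $u_n$, and hence $v^n$, converges in $L^2$ to a ground state $u$. Then $v^n\weakto u$ in $\cH$, while $J(v^n)\to J(u)$ and Lemma \ref{lem:basic} yield $|\nabla v^n|_2\to|\nabla u|_2$. Therefore $v^n\to u$ in $\cH$.

\textit{(c)} This is Proposition \ref{prop:Lag}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
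Otherwise there are $\eps>0$, solutions $v^n$ and times $t_n$ with $\operatorname{dist}(v^n(0),\cG)\to0$ and $\operatorname{dist}(v^n(t_n),\cG)\ge\eps$. By Theorem \ref{th:1} (b), $\cG$ is compact, so we may assume that $v^n(0)$ converges to a ground state. Since $|v|_2^2=\operatorname{tr}\Gamma(v)$, the sequence $(v^n(t_n))$ satisfies the assumptions of Theorem \ref{th:1} (b), a contradiction.
\end{proof}

We turn to negative ions. In the rest of this section, for a ground state $u$ we write
\[
\rho:=\rho_u,\qquad W:=-V+\rho*|x|^{-1}+g(\rho).
\]
By Lemma \ref{lem:SD}, $J(u)=c$. By Proposition \ref{prop:Lag}, which holds for all $N$, we may assume that $-\Delta u_j+Wu_j+\la_ju_j=0$ with $\la_j\ge0$.

\begin{Lem}\label{lem:Moser}
If $u$ is a ground state, then $\rho(x)\le C\int_{B(x,2)}\rho\,dy$ for a.e. $x\in\R^3$.
\end{Lem}

\begin{proof}
Let $0\le\zeta\in\cC_0^\infty(\R^3)$ and $f_\eps:=\sqrt{\rho+\eps^2}$. Test the $j$-th equation with $\zeta u_j/f_\eps$, take the real part, discard the nonnegative term containing $\la_j$, and sum over $j$. Since $f_\eps\nabla f_\eps=\operatorname{Re}\sum_j\overline{u_j}\nabla u_j$, we obtain
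\[
\ir\nabla f_\eps\cdot\nabla\zeta+\zeta\,\frac{|\nabla u|^2-|\nabla f_\eps|^2}{f_\eps}+W\zeta\frac\rho{f_\eps}\,dx\le0.
\]
The middle term is nonnegative. Letting $\eps\to0$, we see that $|u|\in H^1(\R^3)$ satisfies
\[
-\Delta|u|\le\big(V+|g(\rho)|\big)|u|
\]
in the weak sense. As $\rho\in L^3(\R^3)$ and $b<2$, there is $p>3/2$ such that the norm of $V+|g(\rho)|$ in $L^p(B(y,1))$ is bounded uniformly in $y$. The local boundedness of subsolutions \cite[Theorem 4.1]{HanLin} gives $\sup_{B(y,1/2)}|u|^2\le C\int_{B(y,1)}|u|^2\,dx$ with $C$ independent of $y$.
\end{proof}

In the next proof we compare $u$ with the configuration in which its exterior part is sent to infinity. Comparisons of this kind are used in \cite{LuOtto,FNV} for the Thomas--Fermi--Dirac--von Weizs\"acker model.

\begin{Lem}\label{lem:decay}
If $N>Z$ and $u$ is a ground state, then $W\ge0$ outside some ball.
\end{Lem}

\begin{proof}
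Choose $R_0$ with $\int_{B_{R_0}}\rho\,dx>Z$. There are $\delta>0$ and $R_1\ge R_0$ such that
\begin{equation}\label{eq:rep}
\int_{B_{R_0}}\frac{\rho(y)}{|x-y|}\,dy-V(x)\ge\frac\delta{|x|}\qquad\text{for }|x|\ge R_1.
\end{equation}
By Lemma \ref{lem:Moser}, $\rho$ is bounded and $\omega(R):=\operatorname{ess\,sup}_{|x|>R}\rho^a\to0$ as $R\to\infty$. In particular, $|G(s)|\le Cs^{1+a}$ for $0\le s\le|\rho|_\infty$.

Let $r\ge R_1$, $\ell\ge1$, and $\theta:=\frac\pi2\min\{1,(|x|-r)_+/\ell\}$. The family $(\chi u,\eta u)$ is admissible, so by Lemma \ref{lem:family} the left-hand side of \eqref{eq:IMS} is nonnegative. Together with \eqref{eq:rep}, this gives
\begin{equation}\label{eq:ext}
\delta\int_{|x|>r+\ell}\frac{\rho}{|x|}\,dx\le C\big(\ell^{-2}+\omega(r)\big)\int_{r<|x|<r+\ell}\rho\,dx.
\end{equation}
Put $\mu(R):=\int_{R<|x|<2R}\rho\,dx$ and let $R\ge\max\{R_1,\ell\}$. The interval $(R,2R)$ contains at least $R/(2\ell)$ disjoint intervals $(r,r+\ell)$. For one of them the last integral in \eqref{eq:ext} is at most $2\ell\mu(R)/R$, whereas the left-hand side is at least $\delta\mu(2R)/(4R)$. Hence
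\[
\mu(2R)\le C\big(\ell^{-1}+\ell\,\omega(R)\big)\mu(R),
\]
with $C$ independent of $\ell$ and $R$. Given $\eps\in(0,1)$, we fix $\ell$ large and conclude that $\mu(2R)\le\eps\mu(R)$ for all sufficiently large $R$. By iteration, $\int_{|x|>R}\rho\,dx$ decays faster than any power of $R$, and by Lemma \ref{lem:Moser} so does $\omega(R)$. Thus $g(\rho(x))=o(1/|x|)$, and the claim follows from \eqref{eq:rep}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
In view of Theorem \ref{th:1}, it remains to show that if $N>Z$ and $u$ is a ground state, then $K<\infty$. By Lemma \ref{lem:decay}, $W_-:=\max\{-W,0\}\in L^{3/2}(\R^3)$. Let $X$ be the linear span of the components of $u$, so that $\dim X=K$. For $\psi=\sum_jz_ju_j\in X$,
\[
\ir|\nabla\psi|^2-W_-|\psi|^2\,dx\le\ir|\nabla\psi|^2+W|\psi|^2\,dx=-\sum_j\la_j\ga_j|z_j|^2\le0.
\]
If $K=\infty$, there is a sequence $(\psi_n)\subset X$ whose gradients are orthonormal in $L^2$. Then $|\psi_n|^2$ is bounded in $L^3(\R^3)$ and tends to $0$ in $L^1_{\mathrm{loc}}(\R^3)$, hence weakly in $L^3(\R^3)$. This yields the contradiction $1\le\ir W_-|\psi_n|^2\,dx\to0$.
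\end{proof}

\begin{proof}[Proof of Theorem \ref{th:3}]
Suppose that $\la_j=0$. We shall move a charge of order $1/R$ from $u_j$ into a hole of radius of order $\sqrt R$ at distance of order $R$. Note that (A1) and (A4) imply $|G(s)|\le C(s^{4/3}+s^{1+b})$, with $b$ as in (A4).

For $\tau\in[0,\frac12]$ let $u^\tau$ be obtained from $u$ by multiplying $u_j$ by $\sqrt{1-\tau}$. Its density $\rho-\tau|u_j|^2$ lies between $\rho/2$ and $\rho$. By Taylor's formula and (A4),
\begin{equation}\label{eq:tau}
J(u^\tau)\le c+\tau\ga_j\la_j+C\tau^2=c+C\tau^2.
\end{equation}

Fix $Z'\in(N,Z)$, $\psi\in\cC_0^\infty(B_1)$ with $|\psi|_2=1$, and $L\ge1$ with $|\nabla\psi|_2^2/L^2\le(Z-Z')/6$. For large $R$ let $r:=L\sqrt R$ and $A:=\{R<|y|<2R\}$. For $y\in A$ put $\psi_y:=r^{-3/2}\psi\big((\cdot-y)/r\big)$ and
\[
\alpha(y):=\int_{B(y,2r)}|\nabla u|^2+\rho\,dx,\qquad\beta(y):=|y|\,\cI(\rho,|\psi_y|^2).
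\]
By Fubini's theorem, the mean of $\alpha$ over $A$ is at most
\[
C\frac{r^3}{R^3}\int_{|x|>R/2}|\nabla u|^2+\rho\,dx=o(R^{-3/2}).
\]
By Newton's theorem, the mean of $\beta$ over $A$ is at most $N$, so the set $\{\beta\le Z'\}$ has measure at least $(1-N/Z')|A|$. Hence we can choose $y\in A$ with $\beta(y)\le Z'$ and $\alpha:=\alpha(y)=o(R^{-3/2})$.

Let $\theta:=\frac\pi2\min\{1,(|x-y|-r)_+/r\}$ and $v:=u^\tau\sin\theta$. Then $v=0$ in $B(y,r)$, $v=u^\tau$ outside $B(y,2r)$, $\rho_v\le\rho_{u^\tau}\le\rho$, and $|\nabla v|^2\le|\nabla u^\tau|^2+|\nabla\theta|^2\rho$. The Sobolev inequality in $B(y,2r)$, whose constant is uniform for $r\ge1$, gives
\begin{equation}\label{eq:hole}
J(v)\le J(u^\tau)+C\Big(\frac\alpha{r^2}+\frac\alpha R+\alpha^{4/3}+\alpha^{1+b}\Big)=J(u^\tau)+o(R^{-2}),
\end{equation}
uniformly in $\tau$. Let $w\in\cH$ have $j$-th component $\sqrt{\tau\ga_j}\,\psi_y$ and all the other components zero. Then $\Gamma(v+w)\le\Gamma(u^\tau)+\Gamma(w)=\ga$, so $v+w\in\cD$. For large $R$ we have $G(\rho_w)\le0$ by (A4), and $\ir V|\psi_y|^2\,dx=(Z+o(1))/|y|$. By \eqref{eq:glue},
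\[
J(v+w)-J(v)\le\tau\ga_j\Big(\frac{|\nabla\psi|_2^2}{L^2R}-\frac{Z-Z'+o(1)}{|y|}\Big)+C\tau^2\le-\frac{\tau\ga_j(Z-Z')}{6R}+C\tau^2.
\]
Combining this with \eqref{eq:tau} and \eqref{eq:hole} and taking $\tau=\sigma/R$, we arrive at
\[
0\le R^2\big(J(v+w)-c\big)\le C\sigma^2-\frac{\sigma\ga_j(Z-Z')}6+o(1)\qquad\text{as }R\to\infty.
\]
This is false for small $\sigma>0$.
\end{proof}

We close with a property of the ground state energy, which we now denote by $c(\ga)$.

\begin{Prop}
Let $0<\ga_j'\le\ga_j$ for all $j\in\Lambda$. Then $c(\ga)\le c(\ga')$, and the inequality is strict if $\ga'\ne\ga$ and $\sum_j\ga_j'<Z$.
\end{Prop}

\begin{proof}
The first claim follows from Lemma \ref{lem:SD}, since $\cD$ increases with $\ga$. For the second, let $u'$ be a ground state for $\ga'$, given by Theorem \ref{th:1}. If $c(\ga)=c(\ga')$, then the family consisting of $u'$ alone is admissible for $\ga$ and has energy $c(\ga)$. But $|u'|_2^2<\min\{N,Z\}$, which contradicts Lemma \ref{lem:main}.
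\end{proof}

\appendix

\section{The equations and their multipliers}

The Euler--Lagrange equations on $\cS$ are derived in \cite{Man}. We include a short argument, and we add the sign of the multipliers, which comes from the inequality constraint as in \cite{MS}.

\begin{Prop}\label{prop:Lag}
Let $N>0$ be arbitrary and let $u$ be a ground state. Up to a unitary transformation within each group of components with equal occupation numbers, $u$ solves \eqref{eq} with $\la_j\ge0$ for all $j\in\Lambda$.
\end{Prop}

\begin{proof}
Let $\phi_j:=u_j/\sqrt{\ga_j}$ and $W:=-V+\rho_u*|x|^{-1}+g(\rho_u)$. The Hermitian form
\[
q(\phi,\psi):=\ir\nabla\overline\phi\cdot\nabla\psi+W\overline\phi\,\psi\,dx
\]
is bounded on $H^1(\R^3;\C)$, and $J'(u)v=2\operatorname{Re}\sum_kq(u_k,v_k)$. Fix $j$ and $\psi\in H^1(\R^3;\C)$, and let $Af:=\langle\phi_j,f\rangle\psi-\langle\psi,f\rangle\phi_j$. The operator $A$ is skew-adjoint on $L^2$ and bounded on $H^1$, so $t\mapsto(e^{tA}u_k)_k$ is a smooth curve in $\cH$ that lies in $\cS$. Differentiating $J$ along it at $t=0$, we find that the real part of
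\[
\ga_jq(\phi_j,\psi)-\sum_k\ga_kq(\phi_j,\phi_k)\langle\phi_k,\psi\rangle
\]
is zero. The expression is $\C$-linear in $\psi$, hence it vanishes for all $\psi$. Taking $\psi=\phi_i$ we get $(\ga_j-\ga_i)q(\phi_j,\phi_i)=0$. Thus the matrix $(q(\phi_j,\phi_i))_{j,i}$ splits into blocks corresponding to equal occupation numbers, and these blocks are finite because $\ga$ is summable. Diagonalizing each of them changes neither $\rho_u$, nor $\Gamma(u)$, nor $J(u)$. After this transformation, $q(\phi_j,\psi)=-\la_j\langle\phi_j,\psi\rangle$ for all $\psi$, with $\la_j:=-q(\phi_j,\phi_j)$. This is \eqref{eq}.

Finally, multiplying $u_j$ by $\sqrt{1-\tau}$, $\tau\in[0,1]$, gives an element $u^\tau$ of $\cD$. By Lemma \ref{lem:SD}, $u$ minimizes $J$ on $\cD$, so $0\le\frac d{d\tau}J(u^\tau)|_{\tau=0}=\ga_j\la_j$.
\end{proof}

\section{A profile decomposition}\label{appB}

\begin{proof}[Proof of Lemma \ref{lem:split}]
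By Lemma \ref{lem:basic}, $(u_n)$ is bounded in $\cH$. Write $\rho_n:=\rho_{u_n}$. The components of $u_n$ with $j>m$ have total mass at most $\sum_{j>m}\ga_j$, uniformly in $n$. Hence Rellich's theorem, applied to finitely many components at a time, shows that weakly convergent translates of $u_n$ converge in $L^2_{\mathrm{loc}}(\R^3;\ell^2(\Lambda))$.

Let $Q:=[0,1)^3$ and $y_n^0:=0$, and pass to a subsequence with $u_n\weakto u^0$. Suppose that $y_n^0,\dots,y_n^{k-1}\in\mathbb Z^3$ have been chosen. Let $\delta_k$ be the supremum of $\limsup_n\int_{y_n+Q}\rho_n\,dx$ over all $(y_n)\subset\mathbb Z^3$ such that $|y_n-y_n^i|\to\infty$ for every $i<k$. If $\delta_k=0$, we stop and put $u^i:=0$ for $i\ge k$. Otherwise we choose such a sequence $(y_n^k)$ and a further subsequence for which
\[
\lim_n\int_{y_n^k+Q}\rho_n\,dx\ge\frac{\delta_k}2,\qquad u_n(\cdot+y_n^k)\weakto u^k.
\]
If the process does not stop, we take a diagonal subsequence; then $\sum_k\delta_k\le2N$, so $\delta_k\to0$.

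Fix $m$ such that $y_n^m$ is defined. If $R_n\to\infty$ slowly enough, the balls $B_n^k:=B(y_n^k,R_n)$, $0\le k\le m$, are disjoint for large $n$, and
\[
\mathbf 1_{B_{R_n}}u_n(\cdot+y_n^k)\to u^k
\]
in $L^2$, hence in $L^p$ for $2\le p<6$. It follows that
\[
\sum_{k=0}^m\Gamma(u^k)\le\ga,\qquad\sum_{k=0}^m|\nabla u^k|_2^2\le\liminf_n|\nabla u_n|_2^2,\qquad\sum_{k=0}^m\cI(\rho_{u^k},\rho_{u^k})\le\liminf_n\cI(\rho_n,\rho_n).
\]
In particular, the family $(u^k)$ is admissible. Moreover, $\int_{B_n^k}G(\rho_n)\,dx\to\ir G(\rho_{u^k})\,dx$. Since $V\in L^2_{\mathrm{loc}}(\R^3)$ vanishes at infinity, we also have $\ir V\rho_n\,dx\to\ir V\rho_{u^0}\,dx$.

Let $\mathcal Q_n$ be the set of cubes $y+Q$, $y\in\mathbb Z^3$, that are not contained in any of the balls $B_n^0,\dots,B_n^m$. By the definition of $\delta_{m+1}$,
\[
\limsup_n\sup_{Q'\in\mathcal Q_n}\int_{Q'}\rho_n\,dx\le\delta_{m+1}.
\]
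For $p\in\{2+2a,2+2b\}\subset(2,6)$, the Sobolev inequality on unit cubes gives
\[
\sum_{Q'\in\mathcal Q_n}\int_{Q'}|u_n|^p\,dx\le C\|u_n\|^2\sup_{Q'\in\mathcal Q_n}\Big(\int_{Q'}|u_n|^p\,dx\Big)^{(p-2)/p}.
\]
Interpolating between $L^2(Q')$ and $L^6(Q')$ and using (A1), we find $\vartheta>0$ and $C>0$, independent of $m$, such that the integral of $|G(\rho_n)|$ outside the balls is at most $C\delta_{m+1}^\vartheta+o(1)$. Altogether,
\[
c=\lim_nJ(u_n)\ge J(u^0)+\sum_{k=1}^mJ_\infty(u^k)-C\delta_{m+1}^\vartheta.
\]
Letting $m\to\infty$, or taking the last index if the process stops, we see that the energy of $(u^k)$ is at most $c$. By Lemma \ref{lem:family} it equals $c$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABCT} S. Alama, L. Bronsard, R. Choksi, I. Topaloglu: \emph{Ground-states for the liquid drop and TFDW models with long-range attraction}, J. Math. Phys. \textbf{58} (2017), 103503.

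\bibitem{AC} A. Anantharaman, E. Canc\`es: \emph{Existence of minimizers for Kohn--Sham models in quantum chemistry}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{26} (2009), 2425--2455.

\bibitem{BBL} R. Benguria, H. Brezis, E. H. Lieb: \emph{The Thomas--Fermi--von Weizs\"acker theory of atoms and molecules}, Comm. Math. Phys. \textbf{79} (1981), 167--180.

\bibitem{BM} B. Bieganowski, J. Mederski: \emph{Normalized ground states of the nonlinear Schr\"odinger equation with at least mass critical growth}, J. Funct. Anal. \textbf{280} (2021), 108989.

\bibitem{CL} T. Cazenave, P.-L. Lions: \emph{Orbital stability of standing waves for some nonlinear Schr\"odinger equations}, Comm. Math. Phys. \textbf{85} (1982), 549--561.

\bibitem{FNV} R. L. Frank, P. T. Nam, H. Van Den Bosch: \emph{The ionization conjecture in Thomas--Fermi--Dirac--von Weizs\"acker theory}, Comm. Pure Appl. Math. \textbf{71} (2018), 577--614.

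\bibitem{Gontier} D. Gontier: \emph{Existence of minimizers for Kohn--Sham within the local spin density approximation}, Nonlinearity \textbf{28} (2015), 57--76.

\bibitem{HanLin} Q. Han, F. Lin: \emph{Elliptic Partial Differential Equations}, 2nd ed., Courant Lecture Notes 1, Amer. Math. Soc., Providence, 2011.

\bibitem{KMN} H. Kn\"upfer, C. B. Muratov, M. Novaga: \emph{Low density phases in a uniformly charged liquid}, Comm. Math. Phys. \textbf{345} (2016), 141--183.

\bibitem{KS} W. Kohn, L. J. Sham: \emph{Self-consistent equations including exchange and correlation effects}, Phys. Rev. \textbf{140} (1965), A1133--A1138.

\bibitem{LeBris} C. Le Bris: \emph{Quelques probl\`emes math\'ematiques en chimie quantique mol\'eculaire}, Ph.D. thesis, \'Ecole Polytechnique, 1993.

\bibitem{LS} E. H. Lieb, B. Simon: \emph{The Hartree--Fock theory for Coulomb systems}, Comm. Math. Phys. \textbf{53} (1977), 185--194.

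\bibitem{Lions84} P.-L. Lions: \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, I and II}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{1} (1984), 109--145 and 223--283.

\bibitem{Lions87} P.-L. Lions: \emph{Solutions of Hartree--Fock equations for Coulomb systems}, Comm. Math. Phys. \textbf{109} (1987), 33--97.

\bibitem{LuOtto} J. Lu, F. Otto: \emph{Nonexistence of a minimizer for Thomas--Fermi--Dirac--von Weizs\"acker model}, Comm. Pure Appl. Math. \textbf{67} (2014), 1605--1617.

\bibitem{Man} F. Manganello: \emph{Ground states of the Kohn--Sham energy with prescribed occupation numbers}, arXiv:2612.16872.

\bibitem{MS} J. Mederski, J. Schino: \emph{Least energy solutions to a cooperative system of Schr\"odinger equations with prescribed $L^2$-bounds: at least $L^2$-critical growth}, Calc. Var. Partial Differential Equations \textbf{61} (2022), Paper No. 10.

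\bibitem{Solovej} J. P. Solovej: \emph{Proof of the ionization conjecture in a reduced Hartree--Fock model}, Invent. Math. \textbf{104} (1991), 291--311.

\end{thebibliography}

\end{document}
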